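\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}

\begin{document}

\begin{center}
{\large\bf Hyperelliptic $d$-osculating covers by linear interpolation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Résumé -} Nous donnons une preuve courte du théorème de Treibich sur l'existence de familles de dimension $d-1$ de revêtements hyperelliptiques $d$-osculateurs. Leurs équations s'obtiennent en résolvant un seul système linéaire.

\medskip
\noindent\textbf{Abstract -} We give a short proof of Treibich's theorem that an elliptic curve in characteristic $0$ has $(d-1)$-dimensional families of smooth hyperelliptic $d$-osculating covers, of prescribed types and unbounded genus. The equations of the covers are the solutions of a single linear system. The proof consists of a dimension count, one inequality derived from the adjunction formula, and one intersection number. It treats all the types at once.

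\bigskip
\noindent\textbf{\large Abridged version}

\medskip
Fix an elliptic curve $(X,q)$ over an algebraically closed field $\K$ of characteristic $0$ and an integer $d\geq1$. Put $m:=2d-1$. For a vector $u=(u_0,\dots,u_3)$ write $u^{(1)}:=\sum u_i$ and $u^{(2)}:=\sum u_i^2$.

Let $\Gamma$ be a complete integral curve of arithmetic genus $g>0$, with a map of degree $2$ to $\PP^1$ ramified at a smooth point $p$. A polar part at $p$ has a coboundary in $H^1(\Gamma,O_\Gamma)$. The polar parts of order at most $2j-1$ give a subspace $W_j$, which is the $j$-th osculating space at $p$ to the Abel image of $\Gamma$. We set $W_0:=0$.

\head{Definition 1 (cf.\ [5])}
\textit{A finite morphism $\pi:(\Gamma,p)\to(X,q)$ is a hyperelliptic $d$-osculating cover if the tangent line $\pi^*H^1(X,O_X)$ to the image of $X$ in $\mathrm{Jac}\,\Gamma$ lies in $W_d$ and does not lie in $W_{d-1}$.}

\head{Remark 2}
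Over $\mathbb C$, these covers are spectral curves of $KdV$ solutions that are elliptic in the $d$-th time (cf.\ [6]\,\S4).

\head{Definition 3 (cf.\ [10], [5])}
\textit{Let $S\to X$ be the ruled surface attached to the non-split extension of $O_X$ by itself. Write $C_o$ for its section of square $0$ and $S_o$ for its fibre over $q$.}
\begin{enumerate}
\item \textit{Let $\tau$ be the involution of $S$ over $[-1]$ written out in 1.1. Above each half-period $\omega_0=q,\omega_1,\omega_2,\omega_3$ it fixes a point $s_i\in C_o$ and a point $r_i\notin C_o$.}
\item \textit{Let $e:S^\bot\to S$ blow up these eight points, with exceptional curves $s_i^\bot,r_i^\bot$. These curves form the fixed locus of the lifted involution $\tau^\bot$. The quotient map $\varphi:S^\bot\to\tilde S$ is thus a double cover of a smooth surface, ramified along them.}
\item \textit{The lift of a hyperelliptic $d$-osculating cover is the equivariant $X$-morphism $\iota^\bot:\Gamma\to S^\bot$ with $(e\circ\iota^\bot)^*C_o=mp$. The type of the cover is the vector $(\iota^\bot_*\Gamma\cdot r_i^\bot)_i\in\mathbb N^4$.}
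\end{enumerate}
For the covers built below the lift is an inclusion, and we check its uniqueness directly.

\medskip
\noindent - The types in question are as follows. Take $k\in\{0,1,2,3\}$ and $\mu\in\mathbb N^4$ with $\mu_0+1\equiv\mu_1\equiv\mu_2\equiv\mu_3 \pmod 2$. Take $\varepsilon\in\mathbb Z^4$ satisfying one of
$$\text{(a)}\ \ |\varepsilon_i|=(d-1)(1-\delta_{i,k})\ \text{ for all } i,\qquad
\text{(b)}\ \ |\varepsilon_i|=[d/2]-(-1)^d\delta_{i,k}\ \text{ for all } i.$$
Put $\gamma:=m\mu+2\varepsilon$ and define $n$ and $g$ by
\begin{equation}\label{ng}
\gamma^{(2)}=2m(n-1)+3,\qquad \gamma^{(1)}=2g+1 .
\end{equation}
We call $\gamma$ \emph{admissible} if $\gamma\in\mathbb N^4$ and $n\geq1$.

\head{Theorem 4 (Treibich, [5] Theorem 7, Théorème 1.11, Corollaire 1.12)}
\textit{Let $d\geq2$ and let $\gamma\neq(0,1,1,1)$ be admissible. Then $X$ has a $(d-1)$-dimensional family of pairwise non-isomorphic smooth hyperelliptic $d$-osculating covers of degree $n$, genus $g$ and type $\gamma$. For $d=1$ and any admissible $\gamma$ there is a possibly singular cover with these invariants.}

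\head{Remark 5}
The statement in [5] makes no exception for $(0,1,1,1)$, nor for smoothness when $d=1$. Both exceptions are necessary, as we show in 1.8. The degree $n$ in \eqref{ng} is the one of Théorème 1.11 of [5]. The closed formula displayed in Theorem 7 of [5] is its value in case (a); see 1.4.

\medskip
\noindent - The cases $d=1$ and $d=2$ go back to [10] and [1]. The proof in [5] is written out for one choice of $\varepsilon$ (see also [6]). It rests on the infinite family of exceptional curves of $\tilde S$ found in [10], and assembles reducible divisors from seven of them. The article [8] lists all $(-1)$- and $(-2)$-curves of $\tilde S$ and adds a second construction, based on Harbourne's theory of anticanonical surfaces [2]. The proof below needs neither the existence nor the classification of these curves, and no theorem on linear systems on rational surfaces.

Several ingredients are borrowed, and are reproved here. The surfaces come from [10]. The irreducibility argument, based on 1.2, is the criterion quoted in [5]\,1.9 (cf.\ [4], [10]). The adjunction identity 1.3(1) underlies the bounds of [5], and a completion of squares like the one in 1.3(2) gives the intersection numbers of the exceptional curves of [10]. Reading the osculating order from a function on $\Gamma$ is the criterion of [8]\,2.6, due to Krichever [3] for $d=1$. Equations of the shape 1.5 are a form of Treibich's tangential polynomials (cf.\ [9]), and polynomial equations for the present covers are also the subject of [7]. Counting multiplicity conditions with the help of parity is classical for Kummer surfaces.

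Our contribution is to show that the naive count of solutions is exact, because a solution is determined by its first two coefficients. The rest follows quickly from this.

\bigskip
\noindent\textbf{\large Full version}

\medskip
\noindent\textbf{1.1} Write $X$ as $y^2=F(x)$, with $F$ a cubic and $q$ at infinity. Then $z:=x/y$ is an odd local parameter at $q$. The surface $S$ is glued from two trivial $\PP^1$-bundles. One lies over $X\setminus\{q\}$ and has fibre coordinate $T$. The other lies over a neighbourhood of $q$ and has fibre coordinate
$$U=T+1/z .$$
The section $C_o$ is $T=U=\infty$, and $\tau$ changes the signs of $y,z,T,U$. We use the local coordinates $(y,T)$ at $r_1,r_2,r_3$, $(z,U)$ at $r_0$, and $(z,v)$ at $s_0$, where $v:=1/U$. All of them are odd under $\tau$.

Every divisor on $S$ is numerically equivalent to some $NC_o+MS_o$, and $C_o^2=S_o^2=0$, $C_o\cdot S_o=1$. The form $dT\wedge dx/y=dU\wedge dx/y$ gives $K_S=-2C_o$. Hence
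\begin{equation}\label{can}
\varphi^*K_{\tilde S}=K_{S^\bot}-\textstyle\sum_i(s_i^\bot+r_i^\bot)=-2e^*C_o .
\end{equation}

\head{Proposition 1.2 (cf.\ [10])}
\textit{Every irreducible curve $C\subset S$ meets $C_o$.}

\head{Proof}
Suppose not. Then $C$ is finite over $X$, of some degree $N\geq1$. On $C$, the function $T$ is regular over $X\setminus\{q\}$ and $U$ is regular over $q$. So $\Tr T=\Tr U-N/z$ is a function on $X$ with exactly one pole, which is simple. An elliptic curve has no such function. $\blacksquare$

\head{Proposition 1.3}
\textit{Let $C$ be a $\tau$-invariant effective divisor on $S$, numerically equivalent to $NC_o+MS_o$, with multiplicities $\alpha_i$ at $r_i$ and $\beta_i$ at $s_i$.}
\begin{enumerate}
\item \textit{Suppose that $C$ is the reduced curve $C'\cup\tau(C')$, with $C'$ irreducible. Let $C^\bot$ be its strict transform and $\tilde C$ the integral curve $\varphi(C^\bot)$. Then}
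$$\alpha^{(2)}+\beta^{(2)}+4p_a(\tilde C)=2M(N-1)+4 .$$
\item \textit{Let $\nu$ be either an integer vector with $\nu^{(1)}$ even, or a vector in $(\frac12+\mathbb Z)^4$. Then, without the hypothesis of (1),}
$$\Delta:=2N+M\nu^{(2)}-2\,\nu\cdot\alpha\ \geq\ 0 .$$
\end{enumerate}

\head{Proof}
(1) No component of $C^\bot$ lies in the ramification locus, so $C^\bot=\varphi^*\tilde C$. Therefore $2\tilde C^2=2MN-\alpha^{(2)}-\beta^{(2)}$, and $2K_{\tilde S}\cdot\tilde C=-2M$ by \eqref{can}. By adjunction these two numbers add up to $4p_a(\tilde C)-4$.

(2) Since $\Delta$ is additive in $C$, we may assume that $C$ is as in (1). Then $p_a(\tilde C)\geq0$ and $M=C\cdot C_o\geq0$. Completing the square gives
$$M\Delta=\bigl(2MN-\alpha^{(2)}\bigr)+(\alpha-M\nu)^{(2)} .$$

If $M\geq2$, then $2MN-\alpha^{(2)}\geq2M-4\geq0$ by (1).

If $M=1$, then $C$ meets $C_o$ transversally at a single point, which $\tau$ must fix. So $\beta^{(2)}=1$, and (1) reads $2N-\alpha^{(2)}=4p_a(\tilde C)-1\geq-1$. This also shows that $\alpha^{(1)}$ is odd, so $(\alpha-\nu)^{(2)}\geq1$ for both kinds of $\nu$.

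If $M=0$, then $C=C_o$ by 1.2, and $\Delta=2$. $\blacksquare$

\medskip
\noindent - From now on $\gamma$ is admissible. The next statement collects the arithmetic that we need.

\head{Proposition 1.4}
\textit{(1) The number $n$ is an integer, and $\gamma_0+1\equiv\gamma_1\equiv\gamma_2\equiv\gamma_3\equiv n\pmod2$.}

\noindent\textit{(2) There is a vector $\nu$ as in 1.3(2), with all $\nu_i\geq0$, such that $(\gamma-m\nu)^{(2)}=3$.}

\noindent\textit{(3) We have $g\geq d$, unless $d\geq2$ and $\gamma=(0,1,1,1)$.}

\head{Proof}
(1) The number $4\varepsilon^{(2)}-3$ equals $3m(m-2)$ in case (a) and $m^2$ in case (b). So \eqref{ng} gives
$$2n=m\mu^{(2)}+4\,\mu\cdot\varepsilon+\begin{cases}6d-7&\text{in case (a),}\\ 2d+1&\text{in case (b).}\end{cases}$$
The right side is even, as $\mu^{(2)}$ is odd. The congruences follow from $\gamma\equiv\mu\pmod2$ and from \eqref{ng} read modulo $4$.

(2) Put $\sigma_i:=1$ if $\varepsilon_i\geq0$ and $\sigma_i:=-1$ otherwise. Take $\nu_i:=\mu_i+\sigma_i(1-\delta_{i,k})$ in case (a), so that $\nu^{(1)}$ is even. Take $\nu_i:=\mu_i+\sigma_i/2$ in case (b). If $\sigma_i=-1$, then $\gamma_i\geq0$ forces $\mu_i\geq1$; hence all $\nu_i\geq0$. Up to order and signs, $\gamma-m\nu$ is $(0,1,1,1)$ in case (a) and $(\frac32,\frac12,\frac12,\frac12)$ in case (b).

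(3) For $d=1$, the bound $\gamma^{(2)}\geq3$ gives $g\geq1$. Let $d\geq2$ and $\gamma\neq(0,1,1,1)$, so that $\gamma^{(2)}>3$. Then $\nu\neq0$, hence $\nu^{(1)}\geq2$ and $\gamma^{(1)}\geq2m-3$. Thus $g\geq2d-3$, which suffices for $d\geq3$. For $d=2$, three of the $\gamma_i$ are prime to $3$ and so are nonzero. As $\gamma^{(2)}>3$, we get $\gamma^{(1)}>3$, that is, $g\geq2$. $\blacksquare$

\head{Definition 1.5}
\textit{Let $A$ be the vector space of polynomials
$$P=\sum_{j=0}^n a_jT^{n-j}=\sum_{j=0}^n b_jU^{n-j}$$
such that $a_0\in\K$, each $a_j\in\K[x,y]$ has parity $(-1)^j$, and each $z^mb_j$ is regular at $q$. For $P\neq0$ the divisor
$$C_P:=\operatorname{div}(P)+nC_o+mS_o$$
is effective and $\tau$-invariant. Its local equation is $P$ at $r_1,r_2,r_3$, it is $z^mP$ at $r_0$, and at $s_0$ it is
\begin{equation}\label{loc}
z^mv^nP=a_0z^m+z^m(a_1-na_0/z)\,v+O(v^2).
\end{equation}
Let $V\subset A$ be the subspace where the local equation at $r_i$ vanishes to order at least $\gamma_i$, for $i=0,\dots,3$. Each nonzero $P\in V$ defines an effective divisor
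$$\Gamma_P:=e^*C_P-s_0^\bot-\textstyle\sum_i\gamma_ir_i^\bot$$
in the class $\Lambda:=e^*(nC_o+mS_o)-s_0^\bot-\sum_i\gamma_ir_i^\bot$.}

\medskip
Since $z^mb_1=z^m(a_1-na_0/z)$ is regular at $q$, we have $a_1=yf(x)$ with $\deg f\leq d-2$. For $d=1$, both ``$\deg f\leq d-2$'' and ``$\deg f=d-2$'' will mean $f=0$. By \eqref{ng} and \eqref{can},
\begin{equation}\label{num}
\Lambda^2=2m-4,\qquad K_{S^\bot}\cdot\Lambda=\gamma^{(1)}+1-2m .
\end{equation}

\head{Theorem 1.6}
\textit{(1) The map $P\mapsto(a_0,f)$ is an isomorphism from $V$ onto $\K\oplus\K[x]_{\leq d-2}$. So the $\Gamma_P$ form a $(d-1)$-dimensional linear subsystem of $|\Lambda|$, and for each $f$ the space $V$ contains exactly one polynomial
$$P_f=T^n+yf(x)\,T^{n-1}+\cdots .$$}

\noindent\textit{(2) If $\deg f=d-2$, then $\Gamma_f:=\Gamma_{P_f}$ is an integral $\tau^\bot$-invariant curve of arithmetic genus $g$, and $\varphi(\Gamma_f)\cong\PP^1$. It meets $s_0^\bot$ at a single point $p$, where it is smooth. For $d\geq2$ this point is $C_o^\bot\cap s_0^\bot$.}

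\smallskip
\noindent\textit{(3) If $d\geq2$, then $\Gamma_f$ is smooth for all $f$ in a dense open subset of $\K[x]_{\leq d-2}$.}

\head{Corollary 1.7}
\textit{Assume $g\geq d$. For $\deg f=d-2$, the projections $\pi:(\Gamma_f,p)\to(X,q)$ are pairwise non-isomorphic hyperelliptic $d$-osculating covers of degree $n$ and type $\gamma$. Together with 1.4(3) and 1.6(3), this gives Theorem 4.}

\head{Proof of the Theorem}
(1) We first compute $\dim A$, choosing $a_0,a_1,\dots,a_n$ in turn. The difference $b_j-a_j$ depends only on $a_0,\dots,a_{j-1}$ and has parity $(-1)^j$. The monomials $x^l$ and $x^ly$ realize every pole order $\geq2$ at $q$, so some $a_j$ of parity $(-1)^j$ makes $z^mb_j$ regular. It is unique up to a combination of $1,x,\dots,x^{d-1}$ for even $j>0$, and of $y,xy,\dots,x^{d-2}y$ for odd $j$. Thus
$$\dim A=1+n(d-1)+[n/2].$$

By 1.4(1), the local equation at $r_i$ has parity $(-1)^{\gamma_i}$. Its terms of degree less than $\gamma_i$ therefore have degrees $\gamma_i-2,\gamma_i-4,\dots$. Their vanishing amounts to $(\gamma_i-1)+(\gamma_i-3)+\cdots=[\gamma_i^2/4]$ linear equations. At most three of the $\gamma_i$ are odd, and $\gamma^{(2)}=4(n-1)(d-1)+2n+1$. So the total number of equations is
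$$[\gamma^{(2)}/4]=(n-1)(d-1)+[n/2].$$
Hence $\dim V\geq d$.

The target has dimension $d$, so it remains to prove injectivity. Suppose that $0\neq P\in V$ has $a_0=a_1=0$. Then $C_P-2C_o$ is effective and $\tau$-invariant, with $N=n-2$, $M=m$ and $\alpha_i\geq\gamma_i$. Apply 1.3(2) with the vector $\nu\geq0$ of 1.4(2):
$$0\leq m\bigl(2(n-2)+m\nu^{(2)}-2\,\nu\cdot\gamma\bigr)
=2m(n-2)-\gamma^{(2)}+(\gamma-m\nu)^{(2)}=-2m .$$
This is a contradiction.

\smallskip
(2) Put $C:=C_{P_f}$. The function $yf(x)-n/z$ has a pole of order exactly $m$ at $q$, so \eqref{loc} has the form $z^m+(\text{unit})\,v$. Thus $C$ is smooth at $s_0$, with local parameter $z$, and $v|_C$ vanishes there to order exactly $m$. For $d\geq2$, in particular, $C$ is tangent to $C_o$.

Since $P_f$ is monic, $C$ meets $C_o$ nowhere else. By 1.2 every component of $C$ passes through the smooth point $s_0$, so $C$ is integral. Now 1.3(1), with $\beta=(1,0,0,0)$, gives
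$$\alpha^{(2)}+4p_a(\tilde C)=2m(n-1)+3=\gamma^{(2)} .$$
As $\alpha_i\geq\gamma_i\geq0$, we conclude that $\alpha=\gamma$ and $p_a(\tilde C)=0$. So $\Gamma_f$ is the strict transform of $C$, and its image $\tilde C$ is isomorphic to $\PP^1$. The assertions on $p$ follow. By \eqref{num} and adjunction, $2p_a(\Gamma_f)-2=\gamma^{(1)}-3$, so $p_a(\Gamma_f)=g$.

\smallskip
(3) Fix $f$ of degree $d-2$. By (1) there is a $Q\in V$ with $a_0=0$ and $a_1=y$. Its local equation \eqref{loc} is $z^myv+O(v^2)$, which vanishes on $C$ at $s_0$ to order $(m-3)+m$. Subtracting $1$ for $s_0^\bot$, we see that $\Gamma_Q$ meets $\Gamma_f$ at $p$ with multiplicity $2m-4$. By \eqref{num}, this is their whole intersection number.

So $p$ is the only base point of the pencil given by $P_f+cQ=P_{f+c}$, $c\in\K$. A general member is smooth away from $p$ by Bertini's theorem, and smooth at $p$ by (2). Smoothness is an open condition on $f$, and (3) follows. $\blacksquare$

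\head{Proof of the Corollary}
Write $\Gamma:=\Gamma_f$. The projection $\pi$ has degree $n$, and $\varphi:\Gamma\to\PP^1$ is a double cover ramified at the smooth point $p$. So $\Gamma\setminus\{p\}$ has an equation $w^2=R(t)$ with $\deg R=2g+1$, where $t$ and $w$ have poles of orders $2$ and $2g+1$ at $p$. Since $m<2g+1$, we have
\begin{equation}\label{gap}
H^0(\Gamma,O_\Gamma(mp))\subset\K[t].
\end{equation}
By the proof of 1.6(2), the odd function $\kappa:=T|_\Gamma$ has the following property:
\begin{quote}
$(*)$ $\kappa$ is regular outside $\pi^{-1}(q)$, and along $\pi^{-1}(q)$ the only pole of $\kappa+\pi^*(1/z)$ is at $p$, of order exactly $m$.
\end{quote}

The space $H^1(X,O_X)$ is spanned by the coboundary of the polar part $1/z$ at $q$. The polar parts of the global function $\kappa$ have coboundary zero. So, by $(*)$, the line $\pi^*H^1(X,O_X)$ is spanned by the coboundary of a polar part of order exactly $m$ at $p$, and it lies in $W_d$. If it lay in $W_{d-1}$, some function regular outside $p$ would have a pole of odd order $m$ at $p$, contrary to \eqref{gap}. Hence $\pi$ is $d$-osculating.

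The inclusion $\Gamma\subset S^\bot$ is a lift in the sense of Definition 3. Any lift is determined by the pull-back of $T$, which is an odd function satisfying $(*)$. Two such functions differ by an odd element of $H^0(\Gamma,O_\Gamma(mp))$, which is zero by \eqref{gap}. So the lift is unique, and the type is $(\Lambda\cdot r_i^\bot)_i=\gamma$.

Finally, the marked cover determines the involution, through the pencil $|2p|$. It therefore determines $\kappa$, and with it $yf(x)=-\Tr\kappa$. Distinct $f$ thus give non-isomorphic covers. $\blacksquare$

\head{Remark 1.8}
The two exceptions in Theorem 4 cannot be removed.

(1) The vector $(0,1,1,1)$ is admissible for every $d$: take $\mu=(0,1,1,1)$ and $\varepsilon=-(d-1)\mu$. Theorem 1.6 applies to it. But $g=1$, so $W_1=H^1(\Gamma,O_\Gamma)$, and no cover of this genus is $d$-osculating for $d\geq2$.

(2) Take $d=1$ and $\gamma=\mu=(2,1,1,1)$, so that $n=3$ and $g=2$. Let $X$ be $y^2=x^3+1$. Then $x=z^{-2}+O(z^4)$ and $y=x/z$, so $P:=T^3-3xT-2y$ satisfies
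$$zP=zU^3-3U^2+O(z^4).$$
Thus $P$ is the polynomial $P_0$ of 1.6. The substitution $U=zu$ shows that $\Gamma_0$ is singular at $z=u=0$, so its geometric genus is less than $2$.

Now take any hyperelliptic $1$-osculating cover $\Gamma\to X$ of degree $3$ and type $\gamma$, and let $\kappa$ be the pull-back of $T$ by its lift. By $(*)$, the characteristic polynomial of $\kappa$ over $\K(X)$ belongs to $A$. This space has dimension $2$, so the polynomial is $P+cT$ for some $c\in\K$. The image of $\Gamma$ contains $r_0$, because $\gamma_0>0$, whereas $zT=zU-1$ does not vanish there. Hence $c=0$ and $\Gamma$ is birational to $\Gamma_0$. It cannot be smooth of genus $2$.

\end{document}
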